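# A short, self-contained proof of the polynomial Excluded Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy and Tan proved that treewidth $g^9\,\mathrm{polylog}\,g$ forces the $g\times g$ grid as a minor. We give a short proof, with the explicit bound $O(g^9\log^8 g)$. The only theorems used without proof are Menger's theorem and Pinsker's inequality.

## 1. Introduction

Let $f(g)$ be the least integer such that every graph of treewidth at least $f(g)$ contains the $g\times g$ grid as a minor. Robertson and Seymour [16] proved that $f(g)$ is finite, and Robertson, Seymour and Thomas [17] showed that $f(g)=\Omega(g^2\log g)$. The short proofs in [9, 13] give exponential upper bounds.

Chekuri and Chuzhoy [4] obtained the first polynomial bound, with exponent 98. Chuzhoy [6, 7] reduced the exponent to 36 and then 19, and Chuzhoy and Tan [8] reduced it to 9. In 2026, exponent 8 was reported in a Lean development [2] (see the account in [10]), and Hajiaghayi [10] announced exponent 6. All these bounds carry polylogarithmic factors.

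We prove the main theorem of [8] in the following form.

**Theorem.** *There is a constant $c_1$ such that, for every integer $g\ge2$, every graph of treewidth at least $c_1g^9\log^8 g$ contains the $g\times g$ grid as a minor.*

### What is new

The contribution is the proof; we do not improve the best announced exponent.

The proofs in [8] and [10] start from the path-of-sets theorem of [4], which is already the main step of a polynomial grid theorem. They also use the degree-three treewidth sparsifier [5], which is built on [4] and is the starting point of [6, 7] as well. The proof in [8] further imports a cluster-splitting theorem, theorems for boosting well-linkedness, and a theorem on minors in expanders.

We use none of these results, and we need no crossbars, pseudo-grids or well-linked decompositions. The new step that makes this possible is Proposition 5. Informally, it says:

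> In a graph with no $g\times g$ grid minor, a linkage can be added to an arbitrary subgraph of small degree so that, after few edges are deleted, the cutwidth has grown only by a small additive term.

The losses are additive and the old subgraph is never rerouted, so the step can be repeated. The proof then runs as follows.

1. Large treewidth gives $3k$ terminals such that any two disjoint $k$-sets of terminals are joined by $k$ disjoint paths.
2. Starting from the edgeless subgraph, add such linkages one at a time by Proposition 5. For $O(\log k)$ rounds, the union has small cutwidth after few edges are deleted.
3. A separator argument then gives a small edge cut in the union with at least $k$ terminals on each side. Route the next linkage across this cut.
4. An entropy count shows that this cannot continue for more than $6\ln(3k)$ rounds, a contradiction.

### Sources of the ideas

Several supporting arguments adapt known ones. All are proved in full below.

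- Section 2 follows Leaf and Seymour [13] and Chekuri and Chuzhoy [4].
- Lemma 3 adapts Mader's argument for finding highly connected subgraphs [14].
- Extracting a chain of clusters by a longest-path argument appears in [8], and in a form closer to ours in [10]. The recent work [3] on directed grids also uses Mader's theorem and longest-path colourings.
- Minimal linkages and the nested separations they produce are used in [8, 9].
- The separator argument is that of Alon, Seymour and Thomas [1] and Plotkin, Rao and Smith [15].
- The last step is the cut-matching game [12], with the entropy potential of [11].

### Conventions

Fix $g\ge2$, and call a graph *grid-free* if it has no $g\times g$ grid minor. We write $\log$ for $\log_2$, and put
$$N=10g^2,\qquad M=g^2(2g+1),\qquad h=8N .$$

A vertex set is *connected* if it induces a connected subgraph. Two disjoint sets are *adjacent* if an edge joins them. We write $\partial_JU$ for the set of edges of $J$ with exactly one end in $U$, and say that these edges *leave* $U$. A graph has *cutwidth at most $c$* if its vertices can be ordered so that at most $c$ edges leave each prefix.

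For $|A|=|B|$, an *$A$–$B$ linkage* is a set of $|A|$ vertex-disjoint paths directed from $A$ to $B$. By Menger's theorem, if there is none, then the vertex set is a union $V_1\cup V_2$ with $A\subseteq V_1$, $B\subseteq V_2$, $|V_1\cap V_2|<|A|$, and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$.

## 2. A path of sets contains a grid

**Lemma 1.** *Every connected simple graph $F$ on $N$ vertices has a spanning tree with at least $g$ leaves, or a path of $2g$ vertices that all have degree two in $F$.*

*Proof.* Take a spanning tree $T$ with as many leaves as possible, and suppose it has fewer than $g$. Then $T$ is the union of fewer than $2g$ paths whose internal vertices have degree two in $T$. One of these paths has at least $5g$ edges, and hence at least $2g+4$ internal vertices. Ignore the first two and the last two internal vertices. We claim that every other internal vertex $v$ has degree two in $F$.

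Otherwise take an edge $vu\in E(F)\setminus E(T)$. The path in $T$ from $v$ to $u$ starts with three vertices $v,x,y$, all of degree two in $T$. In the spanning tree $T+vu-xy$, the vertex $x$ is a new leaf. If $y=u$, no leaf is lost. If $y\ne u$, then $y$ is also a new leaf, and only $u$ can cease to be one. Both cases contradict the choice of $T$. ∎

A *path of sets* consists of disjoint connected vertex sets $S_1,\dots,S_M$ and $N$-element subsets $A_t,B_t\subseteq S_t$ such that:

- for $t<M$, the graph contains a perfect matching between $B_t$ and $A_{t+1}$;
- for all $A'\subseteq A_t$ and $B'\subseteq B_t$ of equal size, there is an $A'$–$B'$ linkage inside $S_t$.

**Lemma 2.** *A grid-free graph contains no path of sets.*

*Proof.* Suppose it contains one. Concatenate $A_t$–$B_t$ linkages with the matchings to obtain $N$ disjoint paths, numbered $1,\dots,N$. Since $S_t$ is connected, it can be partitioned into connected *cells* $S_t^1,\dots,S_t^N$, where $S_t^x$ contains the part of path $x$ in $S_t$. Let $F_t$ be the connected graph on $\{1,\dots,N\}$ that records which of these cells are adjacent.

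Split the indices $t$ into $g^2$ consecutive groups. Each group consists of a *block* of $2g$ indices followed by one *spare* index. In a given block, the *strand* of $x$ is the union of the cells $S_t^x$ over the block; it is connected. For each block, apply Lemma 1 to the union $F$ of its graphs $F_t$.

Suppose that for some block $F$ has a path $v_1\dots v_{2g}$ of degree-two vertices. Each $F_t$ in the block is connected, so it omits at most one edge of this path. It therefore contains $v_1\dots v_g$ or $v_{g+1}\dots v_{2g}$. Some $g$ of the $2g$ graphs contain the same half. Take the cells $S_t^x$ for these $g$ indices $t$ and the $g$ vertices $x$ of that half. Joined along their strands, they give a $g\times g$ grid minor.

Otherwise, in each block $b$ choose $g$ leaves of a spanning tree of $F$. The union $Q_b$ of the other $N-g$ strands is connected and is adjacent to each of the $g$ chosen strands. For $b<g^2$, join the chosen strands of block $b$ to those of block $b+1$ by a linkage in the spare set between them. Add each path of this linkage to the strand preceding it.

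We can now name the chosen strands $R_{1,b},\dots,R_{g,b}$ so that $R_{i,b}$ is adjacent to $R_{i,b+1}$. The sets
$$Q_{(j-1)g+i}\ \cup\bigcup_{b=(j-1)g+1}^{jg}R_{i,b}\qquad(1\le i,j\le g)$$
are disjoint and connected. The set indexed by $(i,j)$ is adjacent to those indexed by $(i+1,j)$ and $(i,j+1)$. This again gives a grid minor. ∎

## 3. A linkage cannot pass through many hubs

We first show that a dense family of sets has a highly connected subfamily.

**Lemma 3.** *Let $(W_i)_{i\in I}$ be a family of $s$-element subsets of a $k$-element set, where $k\ge s\ge8N$ and $s|I|\ge8Nk$. Then there is $X\subseteq I$ with $|X|>2N$ such that:*

*(a) For each $i\in X$, more than $3s/4$ elements of $W_i$ are **popular**, meaning that they lie in $W_j$ for more than $2N$ indices $j\in X$.*

*(b) If $X$ is partitioned into $X_0,X_1,X_2$ with $|X_0|\le N$ and $X_1,X_2\neq\emptyset$, then $\bigcup_{i\in X_1}W_i$ and $\bigcup_{i\in X_2}W_i$ share more than $N$ elements.*

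*Proof.* For $X\subseteq I$, put
$$\varphi(X)=\sum_p\min\bigl(2N,\ |\{i\in X:p\in W_i\}|\bigr),$$
where $p$ runs over the ground set. Call $X$ *dense* if $|X|\ge N$ and $s(|X|+2N)\ge4\varphi(X)$. The set $I$ is dense, because $|I|\ge8N$ and $4\varphi(I)\le8Nk$. Let $X$ be a minimal dense set.

If $|X|\le2N$, then $\varphi(X)=s|X|$. Density then gives $3|X|\le2N$, contrary to $|X|\ge N$. So $|X|>2N$.

For $i\in X$, the set $X\setminus\{i\}$ is not dense, so $\varphi(X)-\varphi(X\setminus\{i\})<s/4$. This difference is the number of unpopular elements of $W_i$, which proves (a).

Suppose a partition violates (b). Since $3s/4>N$, some popular element lies in no set indexed by $X_2$. Hence $|X_1|>2N-|X_0|\ge N$, and likewise $|X_2|>N$. Neither set is dense, and the two unions share at most $N$ elements. Therefore
$$
\begin{aligned}
s(|X|+3N)&\le s(|X_1|+2N)+s(|X_2|+2N)\\
&<4\varphi(X_1)+4\varphi(X_2)\\
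&\le4\varphi(X)+8N^2\ \le\ s(|X|+3N),
\end{aligned}
$$
a contradiction. ∎

**Lemma 4.** *Let $J$ be a grid-free graph containing $k\ge2$ vertex-disjoint oriented paths, called **wires**. Let $H_1,\dots,H_{n+1}$ partition $V(J)$, with $H_{n+1}$ possibly empty, so that the index of the part never decreases along a wire. Suppose that for $i\le n$ the set $H_i$, called a **hub**, is connected and meets $w_i\ge h$ wires. Then*
$$\sum_{i=1}^n w_i\le480\,g^5k\log k .$$

*Proof.* For each $i\le n$, choose a set $W_i$ of wires meeting $H_i$ whose size exceeds $w_i/2$ and is one of $h,2h,4h,\dots$. At most $\log k$ sizes occur. Fix one such size $s$, and let $I_s=\{i:|W_i|=s\}$. Since $M+2\le3g^3$, it suffices to prove
$$s|I_s|\le8Nk(M+2).\tag{1}$$

For $i<j$, the *window* $J(i,j]$ is the subgraph induced by $H_{i+1}\cup\dots\cup H_j$. A wire that meets a window meets it in a single subpath. A set $U$ of wires is *robust* in a window if, for every set $Y$ of fewer than $N$ vertices, some component of the window minus $Y$ meets every wire in $U$.

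Define an acyclic digraph on $I_s$. For $i<j$, put $i\to j$ if some set that is robust in $J(i,j]$ contains at least $3s/4$ wires of $W_i$ and at least $3s/4$ wires of $W_j$.

**Claim 1.** *Every $I\subseteq I_s$ with $s|I|\ge8Nk$ spans an arc.*

Take $X\subseteq I$ from Lemma 3. Let $i=\min X$ and $j=\max X$, and let $U$ be the set of popular wires. By (a), it suffices to show that $U$ is robust in $J(i,j]$.

Let $|Y|<N$. Let $X_0$ consist of $i$ and the indices in $X$ whose hubs meet $Y$, so that $|X_0|\le N$. Each hub indexed by $X\setminus X_0$ lies in a component of $J(i,j]-Y$. A wire that meets two different components must meet $Y$, and fewer than $N$ wires do so. By (b), all these hubs therefore lie in one component. Every popular wire meets one of these hubs, which proves the claim.

**Claim 2.** *There is no directed path with $M+2$ arcs.*

Such a path gives consecutive windows $J_0,\dots,J_{M+1}$ with robust sets $U_0,\dots,U_{M+1}$. The sets $U_t$ and $U_{t+1}$ each contain three quarters of the same $W_i$, so they share at least $s/2\ge N$ wires. For each $t\le M$, choose $N$ shared wires. The edges on which they pass from $J_t$ to $J_{t+1}$ form a matching. Call its sets of ends $B_t\subseteq V(J_t)$ and $A_{t+1}\subseteq V(J_{t+1})$.

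For $1\le t\le M$, let $S_t$ be the vertex set of the component of $J_t$ that meets all wires in $U_t$. It contains $A_t\cup B_t$.

Let $A'\subseteq A_t$ and $B'\subseteq B_t$ have the same size $r$, and let $|Y|<r$. Some wire through $A'$ avoids $Y$, and so does some wire through $B'$. By robustness, their subpaths in $J_t$ lie in one component of $J_t-Y$. Thus $Y$ does not separate $A'$ from $B'$, and Menger's theorem gives an $A'$–$B'$ linkage in $S_t$. So $S_1,\dots,S_M$ is a path of sets, contrary to Lemma 2. This proves the claim.

Now classify each $i\in I_s$ by the number of arcs in a longest directed path ending at $i$. By Claim 2 there are at most $M+2$ classes. No class spans an arc, so Claim 1 gives (1). ∎

## 4. Adding one linkage

**Proposition 5.** *Let $G$ be grid-free, and let $A,B$ be disjoint sets of $k\ge2$ vertices that are joined by a linkage. Let $J$ be a spanning subgraph of $G$ with maximum degree at most $\Delta-2$. Let $D\subseteq E(J)$ be such that $J-D$ has cutwidth at most $c$.*

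*Then there are an $A$–$B$ linkage $\mathcal P$ and a set $D'$ of at most $960\,\Delta g^5k\log k$ edges such that $(J\cup\mathcal P)-D-D'$ has cutwidth at most $c+2\Delta h$.*

*Proof.* Choose $\mathcal P$ with as few edges outside $J$ as possible. Call these edges *new*, and call the paths of $\mathcal P$ wires. We work in $J'=J\cup\mathcal P$, which has maximum degree at most $\Delta$.

**Step 1: layers.** Call a vertex set $X$ *initial* if it meets each wire in an initial segment, possibly empty, and every vertex of $X$ with a neighbour outside $X$ is the last vertex of one of these segments. The sets $\emptyset$ and $V(J')$ are initial.

If $X$ and $X'$ are initial, then so are $X\cap X'$ and $X\cup X'$. Both meet each wire in an initial segment. A vertex of $X\cap X'$ with a neighbour outside the intersection is last in $X$ or in $X'$, and hence last in the intersection. A vertex of $X\cup X'$ with a neighbour outside the union is last in each of $X,X'$ that contains it, and hence last in the union.

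For each new edge $uv$, with $u$ before $v$ on its wire $P$, some initial set contains $u$ but not $v$. Indeed, by the choice of $\mathcal P$, the graph $J'-uv$ has no $A$–$B$ linkage. Menger's theorem gives a separation $(X,X')$ of $J'-uv$ with $A\subseteq X$, $B\subseteq X'$ and $|X\cap X'|<k$. The set $X\cap X'$ must consist of exactly one vertex from each of the $k-1$ wires other than $P$. So $X$ meets each of those wires in the initial segment ending at that vertex, and it meets $P$ in the initial segment ending at $u$. Only these last vertices can have neighbours outside $X$, so $X$ is initial.

Take a maximal chain of initial sets
$$\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_q=V(J'),$$
and call $V_t\setminus V_{t-1}$ *layer $t$*. The layers have two properties.

(i) *No new edge has both ends in one layer.* If $uv$ had both ends in layer $t$, then for the set $X$ above, $V_{t-1}\cup(X\cap V_t)$ could be inserted into the chain.

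(ii) *If a vertex set $C$ meets $w$ wires, then for each $t$ at most $\Delta w$ edges join $C\cap V_t$ to the complement of $V_t$.* This holds because $V_t$ is initial.

**Step 2: hubs.** Start with an empty *pool* of vertices. At time $t=1,\dots,q$, add layer $t$ to the pool. Then remove every component of the graph induced by the pool that meets at least $h$ wires, and declare it a hub.

Let $H_1,\dots,H_n$ be the hubs in order of creation, with ties broken arbitrarily. Let $H_{n+1}$ be the final pool. A hub created at time $t$ is a whole component of the pool, so:

(iii) *Every vertex of $V_t$ that is outside this hub and adjacent to it lies in an earlier hub.*

The predecessor on a wire of a vertex in $V_t$ is also in $V_t$. By (iii), the index of the part therefore never decreases along a wire. If $H_i$ meets $w_i$ wires, Lemma 4 gives $\sum_{i\le n}w_i\le480g^5k\log k$.

For each hub $H_i$, created at time $t$, put into $D'$:

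- all edges from $H_i$ to the complement of $V_t$;
- all edges from $H_i\cap V_{t-1}$ to the complement of $V_{t-1}$.

By (ii), $|D'|\le2\Delta\sum w_i\le960\Delta g^5k\log k$.

We claim that *every component $K$ of $J'-D'$ lies in one layer or meets fewer than $h$ wires.* By (iii), $D'$ contains all edges between different parts, so $K$ lies in one part. If this part is the final pool, then $K$ meets fewer than $h$ wires. Otherwise $K$ lies in a hub $H_i$ created at some time $t$. By the second kind of deleted edge, $K$ then lies in layer $t$ or in $H_i\cap V_{t-1}$. In the latter case it is a connected subset of the pool left after time $t-1$, so it meets fewer than $h$ wires.

**Step 3: the order.** List the components of $J'-D'$ one after another. Within a component, order the vertices by layer. Within a layer, use an order witnessing that $J-D$ has cutwidth at most $c$.

Consider a prefix whose last vertex lies in component $K$ and layer $t$. Every edge of $J'-D-D'$ that leaves the prefix lies in $K$.

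If such an edge has both ends in one layer, that layer is $t$, and by (i) the edge belongs to $J-D$. All these edges leave the same prefix of the old order, so there are at most $c$ of them.

Every other such edge leaves $V_{t-1}$ or $V_t$. If there are any, then $K$ does not lie in one layer, so it meets fewer than $h$ wires. By (ii) there are at most $2\Delta h$ of these edges. ∎

## 5. A small balanced cut

**Lemma 6.** *Let $J$ be a grid-free graph of maximum degree less than an integer $c$, and let $D\subseteq E(J)$ be such that $J-D$ has cutwidth at most $c$. Let $Z$ be a set of $3k$ vertices, where $k\ge2c$. Let $m\ge3|D|+3k$ and $0<\varepsilon\le1$. Then there is a vertex set $U$ with $k\le|U\cap Z|\le2k$ and*
$$|\partial_JU|\le\beta:=2\varepsilon m+68\,cg^2\varepsilon^{-1}\log m .$$

*Proof.* We contract $J$ to a small graph and then separate that graph.

**Contraction.** Give each vertex one mark for each incident edge of $D$, and one more if it lies in $Z$. No vertex has more than $c$ marks. Cut the cutwidth order of $J-D$ into intervals, closing an interval as soon as it has at least $c$ marks.

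Each interval has fewer than $2c$ marks, so at most $4c$ edges of $J$ leave it. There are at most $(2|D|+3k)/c$ cut points, so at most $|D|+(2|D|+3k)\le m$ edges join different intervals.

Contract each component of the subgraph of $J$ induced by each interval, keeping parallel edges and discarding loops. The result is a grid-free multigraph $F$ with at most $m$ edges and maximum degree at most $4c$. Call a set of vertices of $F$ *heavy* if it represents more than half of $Z$. No single vertex is heavy, and any two heavy sets intersect.

It suffices to delete at most $\beta$ edges of $F$ so that no component is heavy. Indeed, if some component then represents at least $k$ vertices of $Z$, we take that component. Otherwise we collect components until they first represent at least $k$. Undoing the contractions gives $U$.

So suppose, for a contradiction, that deleting at most $\beta$ edges always leaves a heavy component.

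**Separation.** Write $\operatorname{vol}(C)$ for the sum of the degrees in $F$ of the vertices in $C$, so that $\operatorname{vol}(V(F))\le2m$. Put $r=\lceil\varepsilon^{-1}\log m\rceil$. A *state* consists of:

- a heavy connected set $C$;
- a set $E_0$ of at most $\varepsilon\operatorname{vol}(V(F)\setminus C)$ edges;
- a minor model in $F-C$ of an induced subgraph of the $g\times g$ grid, with at most $8r+1$ vertices in each branch set.

We also require that every edge leaving $C$ lies in $E_0$ or has an end in a branch set.

A heavy component of $F$, with $E_0$ and the model empty, is a state. Choose a state with $C$ minimal. Discard the branch sets not adjacent to $C$; what remains is still a state. We now enlarge either the model or $E_0$.

*Case 1: $F[C]$ has diameter at most $2r$.* Since $F$ is grid-free, some grid vertex $x$ has no branch set. Fix $u\in C$. For each grid neighbour of $x$ that has a branch set, take a shortest path in $F[C]$ from $u$ to a vertex adjacent to that branch set. The union of $u$ and these at most four paths has at most $8r+1$ vertices. Add it to the model as the branch set of $x$.

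*Case 2: two vertices are at distance more than $2r$ in $F[C]$.* Their balls of radius $r$ in $F[C]$ are disjoint. So for one of the two vertices, the balls $K_0\subseteq\dots\subseteq K_r$ around it satisfy $\operatorname{vol}(K_r)\le\operatorname{vol}(C)/2\le m$. For some $i<r$, at most $\varepsilon\operatorname{vol}(K_i)$ edges join $K_i$ to $C\setminus K_i$, since otherwise
$$\operatorname{vol}(K_r)>(1+\varepsilon)^r\ge2^{\varepsilon r}\ge m .$$
Add these edges to $E_0$. Their number is at most $\varepsilon\min\{\operatorname{vol}(K_i),\operatorname{vol}(C\setminus K_i)\}$.

In either case, delete $E_0$ and all edges with an end in a branch set. This deletes at most
$$2\varepsilon m+4cg^2(8r+1)\le\beta$$
edges, so a heavy component $C'$ remains. It meets $C$, and all edges leaving $C$ were deleted, so $C'\subseteq C$. It avoids the branch sets, whose vertices are now isolated. In Case 2 it also avoids $K_i$ or $C\setminus K_i$, and the volume of the avoided set pays for the edges added to $E_0$.

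Thus $C'\subsetneq C$, and $C'$ forms a state with the current $E_0$ and model. This contradicts the minimality of $C$. ∎

## 6. Proof of the theorem

The following standard fact is our only use of treewidth.

**Lemma 7.** *If $G$ has treewidth at least $4k$, then it has a set $Z$ of $3k$ vertices such that any two disjoint $k$-subsets of $Z$ are joined by a linkage.*

*Proof.* Suppose there is no such set. We show by induction on $|V(G')|$ that, for every subgraph $G'$ and every set $Z$ of at most $3k$ of its vertices, $G'$ has a tree-decomposition with bags of size at most $4k$, one of which contains $Z$. Taking $G'=G$ then gives a contradiction.

If $|V(G')|\le4k$, use one bag. Otherwise enlarge $Z$ to size $3k$, and choose disjoint $k$-sets $A,B\subseteq Z$ with no linkage. Let $(V_1,V_2)$ be the separation of $G'$ given by Menger's theorem, and put $Y=V_1\cap V_2$. Since $|Y|<k$, both $V_i$ are proper subsets of $V(G')$. Each set $Z_i=(Z\setminus V_{3-i})\cup Y$ has at most $3k$ vertices. Apply induction to each $(G'[V_i],Z_i)$, and join the bags containing $Z_1$ and $Z_2$ to a new bag $Z\cup Y$. ∎

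**Parameters.** For a large absolute constant $c_0$, put
$$k=\lceil c_0g^9\log^8g\rceil,\qquad L=\lfloor6\ln(3k)\rfloor+1,\qquad\Delta=2L,$$
$$c=2\Delta hL=320g^2L^2,\qquad m=6000g^5kL^3,\qquad\varepsilon=\frac{k}{16Lm}.$$
Then $\varepsilon^{-1}=O(g^5L^4)$ and $\log m=O(L)$. The bound in Lemma 6 is therefore
$$\beta=\frac{k}{8L}+O(g^9L^7).$$
Also $L=O(\log c_0\cdot\log g)$, so $g^9L^8/k=O((\log c_0)^8/c_0)$. All implied constants are absolute. Hence we can fix $c_0$ so that, for every $g\ge2$,
$$\beta\le\frac{k}{4L}\qquad\text{and}\qquad k\ge2c .$$

Suppose that $G$ is grid-free and has treewidth at least $4k$. We derive a contradiction. Take $Z$ from Lemma 7.

**The rounds.** Start with the edgeless spanning subgraph $J$ and $D=\emptyset$. Perform the following round $L$ times.

1. By Lemma 6, choose $U$ with $k\le|U\cap Z|\le2k$ and $|\partial_JU|\le k/(4L)$.
2. Choose $k$-sets $A\subseteq Z\cap U$ and $B\subseteq Z\setminus U$.
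3. Apply Proposition 5 to $A$ and $B$. Add $\mathcal P$ to $J$, and add $D'$ to $D$.

After $i<L$ rounds, $J$ has maximum degree at most $2i\le\Delta-2$, and $J-D$ has cutwidth at most $2\Delta hi\le c$. Since $\log k\le L$, we also have
$$|D|\le 960\,i\Delta g^5k\log k\le1920g^5kL^3,$$
so $3|D|+3k\le m$. Thus all $L$ rounds can be performed.

**Entropy.** Give each $z\in Z$ a probability distribution $p_z$ on $Z$, initially concentrated at $z$. At the end of each round, for each path of the new linkage with ends $a$ and $b$, replace both $p_a$ and $p_b$ by their average. Let
$$\Phi=\sum_{z\in Z}\operatorname{Ent}(p_z),$$
where entropy is taken with natural logarithms. Initially $\Phi=0$, and always $\Phi\le3k\ln(3k)$. We show that each round increases $\Phi$ by at least $k/2$.

Fix a round and its set $U$, and consider the mass that has crossed this cut:
$$\sigma=\sum_{z\in Z\cap U}p_z(Z\setminus U)+\sum_{z\in Z\setminus U}p_z(Z\cap U).$$
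Keeping $U$ fixed, follow $\sigma$ through the earlier rounds. It starts at zero. Averaging a pair on the same side of the cut leaves it unchanged. Averaging a pair on opposite sides increases it by at most one, and the path joining such a pair uses an edge of $\partial_JU$. Each edge is used at most once per round. So at the start of the fixed round,
$$\sigma\le L|\partial_JU|\le k/4 .$$

Let $a\in A$ and $b\in B$ be paired in this round. Put $\bar p=(p_a+p_b)/2$ and
$$\delta=p_a(Z\cap U)-p_b(Z\cap U)=1-p_a(Z\setminus U)-p_b(Z\cap U).$$
Pinsker's inequality states that the relative entropy satisfies $\mathrm{KL}(p\,\|\,q)\ge2(p(S)-q(S))^2$ for every event $S$. Apply it with $S=Z\cap U$. The pair gains entropy
$$
\begin{aligned}
2\operatorname{Ent}(\bar p)-\operatorname{Ent}(p_a)-\operatorname{Ent}(p_b)
&=\mathrm{KL}(p_a\|\bar p)+\mathrm{KL}(p_b\|\bar p)\\
&\ge\delta^2\ \ge\ 2\delta-1\\
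&=1-2p_a(Z\setminus U)-2p_b(Z\cap U).
\end{aligned}
$$
Summing over the $k$ pairs, the gain is at least $k-2\sigma\ge k/2$.

After $L$ rounds, $\Phi\ge Lk/2>3k\ln(3k)$, a contradiction. Hence $f(g)\le4k=O(g^9\log^8g)$. ∎
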